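\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\it Step #1.}\ }
\begin{document}
\title{Metrics of constant curvature $1$ on the $n$-sphere\\
with conical singularities along a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

A metric of curvature $1$ on the $2$-sphere with three conical
singularities of non-integral orders is the double of a spherical
triangle, whose angles may be arbitrarily large. Umehara and Yamada
\cite{UY} proved that an irreducible metric with cone angles
$2B_1,2B_2,2B_3$ exists if and only if
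\begin{equation}\label{eq:UY}
 \cos^2B_1+\cos^2B_2+\cos^2B_3+2\cos B_1\cos B_2\cos B_3<1,
\end{equation}
and that it is unique. The three-point problem was completed in \cite{E}.
For more singular points on surfaces, existence criteria are found in
\cite{LT}, \cite{MP}, \cite{ET}, and finiteness is proved in \cite{T}.

The inequality \eqref{eq:UY} says that the Gram matrix of the triangle is
positive definite, and this condition makes sense in any dimension. It is
classical that it characterizes spherical simplices with dihedral angles
less than $\pi$ (see \cite{L}). Rigidity theorems for spherical cone
manifolds, such as \cite{W}, also concern small angles. I do not know of an
earlier criterion in dimension $n\ge3$ which allows large angles.

This paper extends the theorem of \cite{UY} to doubles of $n$-simplices
with unrestricted angles (Theorem~\ref{thm:main}). Uniqueness holds in
every dimension. For existence, a new obstruction appears, which involves
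the integer parts of the angles. We obtain a necessary and sufficient
condition for all angles when $n=3$, and for all cone angles less than
$4\pi$ when $n$ is arbitrary. For $n\ge4$ and larger angles, existence is
decided unless some four facets belong to one of four explicit families.

Section~\ref{sec:pre} contains the definitions and the constructions. The
main theorem is proved in Section~\ref{sec:irr}, using a combinatorial
lemma from Appendix~\ref{app}. A double has a mirror symmetry, which is
automatic when $n=2$. In Section~\ref{sec:non}, we show that for $n=3$
neither the criterion nor the uniqueness holds without it.

\section{Preliminaries.}\label{sec:pre}

Let $I$ be a set of $n+1$ indices. We write $*$ for the spherical join.

\begin{Def}
A {\it spherical simplex\/} with index set $I$ is a space $P$, glued from
finitely many ordinary geodesic simplices of $S^n$, and PL homeomorphic to
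an $n$-simplex with facets $P_i$ $(i\in I)$. We set
$P_J=\bigcap_{j\in J}P_j$ and $P_\emptyset=P$, and require the following,
inductively in $n$. For each $J\subsetneq I$ there is a spherical simplex
$L_J$ with index set $J$, called the {\it link\/}, such that near each
interior point of $P_J$ the space $P$ is isometric to $S^{n-|J|}*L_J$ near a
point of $S^{n-|J|}$. Here $L_\emptyset=\emptyset$, and all isometries are
required to preserve the labels of the facets.
\end{Def}

We put $L_I=P$. The length $B_{ij}\in(0,\infty)$ of the segment $L_{ij}$ is
the {\it dihedral angle\/}. The double of $P$ is a metric of curvature $1$
on $S^n$ with cone angle $2B_{ij}$ along $P_{ij}$.

Let $f:P\to S^n\subset\mathbb R^{n+1}$ be a developing map, and $\nu_i$ the
inward unit normal of the great sphere containing $f(P_i)$. The Gram matrix
$G$ of the $\nu_i$ is
\[
  G_{ii}=1,\qquad G_{ij}=-\cos B_{ij}.
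\]
We call $P$ {\it irreducible\/} if the $\nu_i$ are linearly independent.
Then $G$ is positive definite. We set
\[
  m_{ij}:=\lfloor B_{ij}/\pi\rfloor,\qquad m_{ii}:=0,\qquad
  x_i:=\langle f,\nu_i\rangle .
\]

\begin{Fact}[\cite{UY}, \cite{E}]\label{fact:UY}
Given three points of $S^2$ and three cone angles not in $2\pi\mathbb Z$,
there is at most one conformal metric of curvature $1$ with these
singularities.
\end{Fact}

So such a metric is invariant under the reflection which fixes the three
points, and an irreducible triangle is determined by its angles.

\subsection*{Rectangular simplices.}
An invertible linear map acts on $S^n$, preserving great spheres and
half-turns about them. Composing $f$ with it and pulling back the metric,
we get a simplex with the same matrix $m$, and $G$ can be changed in this
way into any positive definite matrix. The process is reversible. Hence it
suffices to study {\it rectangular\/} simplices, for which $G$ is the
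identity and $B_{ij}=(m_{ij}+\frac12)\pi$. We say that $m$ is
{\it realizable\/} if such a simplex exists. Faces and links of rectangular
simplices are rectangular. In particular, principal submatrices of a
realizable matrix are realizable.

Let $P$ be rectangular. The coordinate hyperplanes triangulate $S^n$. By
the local model, $f$ is a proper local homeomorphism, hence a trivial
covering, over each open cell. So $P$ is divided into cells, each mapped
isometrically by $f$.

A component of $\{x_i\ne0\}$ is called an {\it $i$-piece\/}. Each of its
cells has exactly one vertex over $\pm\nu_i$, and adjacent cells share it.
This vertex $q$ is the {\it centre\/} of the piece. If $q$ is an interior
point of $P_T$, the piece is the open cone of radius $\pi/2$ over
\begin{equation}\label{eq:Y}
   Y=S\bigl(\mathbb R^{I\setminus(T\cup\{i\})}\bigr)*L_T ,
\end{equation}
where $S(\cdot)$ is the unit sphere. A component of
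$\{x_i=0\}\setminus\partial P$ is called an {\it $i$-wall\/}. Let $N$ be a
thin regular neighborhood of $\partial P$ compatible with the cells, and
$N^\circ=N\setminus\partial P$.

\begin{Lemma}\label{lem:conn}
If $n\ge3$, each $i$-wall and each $i$-piece meets $N^\circ$ in a non-empty
connected set.
\end{Lemma}
\begin{proof}
The walls are two-sided hypersurfaces which cut the open ball
$P\setminus\partial P$ into contractible parts. By the Mayer--Vietoris
sequence, the graph with the pieces as vertices and the walls as edges is a
tree, and every wall is acyclic. By Poincar\'e duality, an acyclic manifold
of dimension at least $2$ without boundary has exactly one end. This proves
the assertion for walls. Now form the same graph for $N^\circ$. It is
connected, and maps onto the tree bijectively on edges. Hence the map is
also bijective on vertices.
\end{proof}

\subsection*{Constructions.}
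Two indices $a,a'$ are {\it twins\/} if $m_{aa'}\le1$ and $m_{al}=m_{a'l}$
for all other $l$. A matrix with entries $0,1$ is regarded as a graph. It
is a {\it cograph\/} if no four vertices induce a path.

\begin{Fact}[\cite{CLS}]\label{fact:co}
A cograph with at least two vertices has twins, and either it or its
complement is disconnected.
\end{Fact}

\noindent(a) {\it Joins and complements.}
The join of two rectangular simplices realizes the direct sum of their
matrices. If $f$ embeds $P$, the closure $P^c$ of its complement is a
simplex with angles $2\pi-B_{ij}$. By Fact~\ref{fact:co}, every cograph is
therefore realized by an embedded simplex.

\smallskip
\noindent(b) {\it Twins.}
Let $Q$ be rectangular, with an index $o$, and let $CQ$ be its Euclidean
cone. On $CQ\times\mathbb R$, replace the coordinates $(x_o,t)$ by
$(x_a,x_{a'})$, where
\[
  \min(x_a,x_{a'})=x_o,\qquad x_a-x_{a'}=t,
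\]
and pull back the Euclidean metric by the new coordinates. This change is a
homeomorphism, linear on each side of $t=0$, and $t=0$ divides the facet
$o$ into two facets. We obtain the cone over a rectangular simplex with
$m_{aa'}=0$ and $m_{al}=m_{a'l}=m_{ol}$. Its links are links of $Q$, or
arise from them in the same way. With $\max$ in place of $\min$, we get
$m_{aa'}=1$.

\smallskip
\noindent(c) {\it Lunes.}
Let $I=\{i\}\sqcup Z\sqcup R$ with $R\neq\emptyset$. Suppose that $m_{ij}=0$
for $j\in Z$, and that $P_i=L_Z*F$, where $F$ is embedded in
$S(\mathbb R^R)$. Let $H$ be a hemisphere bounded by this sphere. Glue the
{\it lune\/} $L_Z*H$ to $P$ along $L_Z*F$, and take $L_Z*F^c$ as the new
facet $i$. A face $P_J$ with $J\subset Z$ gains a ball along a ball in its
boundary, and the other faces with $i\notin J$ are unchanged. Each link is
unchanged or gains a lune. So the result is a rectangular simplex, in which
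$m_{il}$ has increased by $1$ for $l\in R$. For triangles, the attachment
of hemispheres goes back to Klein \cite{K}.

\smallskip
\noindent(d) {\it Grafting\/} (cf.\ \cite{G}).
Let $n=3$, let $P$ be embedded, and let $D$ be a polyhedral disc spanning a
cycle of edges through the interior of $P$. Cut $P$ along $D$, and insert
the ball obtained by cutting $S^3$ along $f(D)$. This preserves the PL type
and adds $2\pi$ to the angles along the cycle. It can be repeated along the
same disc.

\begin{Def}
The index $i$ is {\it between\/} two other indices $j,l$ if
$m_{jl}\ge m_{ij}+m_{il}$. It is {\it free\/} if this happens only when
$m_{ij}=m_{il}=0$. The {\it reduction\/} at a free index $i$ subtracts $1$
from every positive entry $m_{ij}=m_{ji}$.
\end{Def}

A reduction keeps every other free index free, and two reductions commute.
Hence repeated reduction leads to a unique matrix in which all free indices
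have zero rows. We call it the {\it reduced form\/} of $m$.

\subsection*{Triangles.}
A side of length $(\ell+\frac12)\pi$ is said to have {\it size\/} $\ell$.
Define
\[
 \lambda(u;v,w)=\begin{cases}
   \max(u-v-w,0)&\text{if $vw=0$ or $u\ge v+w$},\\
   1-\lambda(u;v-1,w-1)&\text{otherwise}.\end{cases}
\]
By induction, $\lambda\in\{0,1\}$ whenever $u\le v+w+1$.

\begin{Lemma}\label{lem:tri}
Every matrix on $\{i,j,l\}$ is realized by a unique triangle, and its side
$i$ has size $\lambda(m_{jl};m_{ij},m_{il})$. Moreover:
\begin{enumerate}
\item[\rm(1)] If $e=m_{jl}-m_{ij}-m_{il}\ge0$, the triangle is the join of the
vertex $jl$ and a side $i$ of size $e$, with $m_{ij}$ hemispheres attached
successively on the side $j$, and $m_{il}$ on the side $l$.
\item[\rm(2)] If $i$ is free with non-zero row, the triangle is obtained by
attaching a lune on the side $i$ of the triangle of the reduction at $i$.
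\end{enumerate}
\end{Lemma}
\begin{proof}
Uniqueness is Fact~\ref{fact:UY}. The triangle in (1) has the required
angles. Its side $i$ has size $e$, and its side $j$ has size $m_{ij}\bmod2$.
Exchanging $i$ and $j$, we see that the side $i$ has size $0$ if $m_{ij}=0$
and $e<0$. Finally, $i$ is free with non-zero row exactly when $e<0$. By
induction, the side $i$ of the reduction then has size at most $1$, and
size $0$ if $m_{ij}m_{il}=0$. So (c) applies, and gives (2) and the
recursion for $\lambda$.
\end{proof}

In case (1), the geodesics of length $\pi/2$ from the vertex $jl$ end on its
{\it polar arc\/}. We parametrize this arc by $t\in[0,2m_{jl}+1]$, the angle
from the side $j$ in units of $\pi/2$. It runs along the side $i$ for
$2m_{ij}\le t\le2m_{ij}+2e+1$, and crosses each hemisphere from a boundary
point to the antipodal one. Hence, for integers $s\ge0$,
\begin{equation}\label{eq:polar}
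\begin{aligned}
 &\text{it is at the vertex $ij$ when } t=2m_{ij}-4s,\\
 &\text{it is at the vertex $il$ when } t=2m_{ij}+2e+1+4s.
\end{aligned}
\end{equation}

In any dimension, the angles of a facet are sides of the triangles
$L_{ijl}$. Thus
\begin{equation}\label{eq:facet}
  \text{the matrix of $P_i$ has the entries }\lambda(m_{jl};m_{ij},m_{il}).
\end{equation}

\section{Irreducible simplices.}\label{sec:irr}

A {\it quartet\/} of $m$ is a principal submatrix on four indices
$a,b,c,d$, written as $(m_{ab},m_{cd};\,m_{ac},m_{bd};\,m_{ad},m_{bc})$. We
call it {\it plain\/} if, after relabelling, its reduced form is
\[
  (k,k;\,k,k;\,0,0)\qquad(k\ge0),
\]
and {\it twisted\/} if it is one of the following, with $M\ge2$ even:
\[
\begin{array}{ll}
 \text{(T1)}\ \ (M+1,M;\,M,M;\,0,0),\quad&
 \text{(T2)}\ \ (M+1,M+1;\,M,M;\,0,0),\\
 \text{(T3)}\ \ (M,M;\,M,M-1;\,0,0),&
 \text{(T4)}\ \ (M+1,M+1;\,M,M;\,1,1).
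\end{array}
\]

\begin{Thm}\label{thm:main}
Let $n\ge2$, and let positive numbers $B_{ij}=B_{ji}$ $(i\neq j\in I)$ be
given.
\begin{enumerate}
\item[\rm(1)] Up to isometry, there is at most one irreducible spherical
$n$-simplex with dihedral angles $B_{ij}$.
\item[\rm(2)] If it exists, then $G$ is positive definite and every quartet of
$m$ is plain or twisted.
\item[\rm(3)] For $n\le3$, the conditions in {\rm(2)} are also sufficient.
\item[\rm(4)] For every $n$, the simplex exists if $G$ is positive definite and
all quartets are plain.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
Let $n$ be arbitrary and $B_{ij}<2\pi$. An irreducible simplex with these
angles exists if and only if $G$ is positive definite and the pairs with
$B_{ij}>\pi$ form a cograph. It is unique and embedded.
\end{Cor}

\begin{Rmk}
For $n=2$ there are no quartets, and $\det G>0$ is \eqref{eq:UY}. So this
case is the theorem of \cite{UY}, whose uniqueness assertion is the base of
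our induction.
\end{Rmk}

\begin{Rmk}
Assertion (3) is false for $n=4$. Let $m_{ij}=2$ on the sides of the
pentagon $12345$, and $m_{ij}=4$ on its diagonals. Every quartet reduces to
(T4) with $M=2$. But by \eqref{eq:facet} the matrix of $P_5$ would be the
path $1$--$3$--$2$--$4$, contrary to Corollary~\ref{cor}. I have not
determined which matrices with twisted quartets are realizable for $n\ge4$.
\end{Rmk}

We prepare two lemmas on tetrahedra.

\begin{Lemma}\label{lem:remove}
If $n=3$ and $m$ is realizable, then so is its reduction at a free index
$i$.
\end{Lemma}
\begin{proof}
Put $Z=\{j\ne i:m_{ij}=0\}$ and $R=\{l:m_{il}>0\}$. We may assume
$R\neq\emptyset$. Glue $2^{|Z|}$ copies of $P$ by doubling successively in
the facets of $Z$. This gives a PL ball $\hat P$, in which the copies of
$P_i$ form a disc $\hat P_i$. The function $x_i$ extends to $\hat P$. Its
zero set in the interior is a two-sided surface, and its pieces are open
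stars of vertices. So the proof of Lemma~\ref{lem:conn} applies to $\hat P$.

Let $U$ be the $i$-piece adjacent to $\hat P_i$, and $Y$ the space of
directions at its centre $q$. In the link of each point of
$\partial\hat P_i$, the piece adjacent to the facet $i$ is a lune, or its
double, by Lemma~\ref{lem:tri}(2). The far sides of these lunes sweep out
an annulus along $\partial\hat P_i$, which is an end of a wall $W$. This is
the only end of $W$. Therefore $W\cup\hat P_i$ is a closed surface.

Following the normal geodesics through $U$ to $q$, we get a local
homeomorphism of this surface onto an open and closed subset of $Y$. Hence
$Y$ is a sphere and the map is a homeomorphism. In particular, $q$ lies on
no facet of $R$. It lies on each facet $j\in Z$, since the normal geodesics
from $P_{ij}$ stay in $P_j$.

Consequently $\overline U\cap P$ is a lune $L_Z*H$, embedded in $P$. The
facet $P_i$ is the part $L_Z*F$ of its boundary, where $F=P_{Z\cup\{i\}}$;
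indeed, by \eqref{eq:facet} the angles of $P_i$ between $Z$ and $R$ are
right angles. Cutting $P$ along the disc $L_Z*F^c$ reverses the
construction (c), and realizes the reduction.
\end{proof}

\begin{Lemma}\label{lem:list}
A realizable quartet is plain or twisted.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:remove}, we may assume that $m$ is reduced. Label the
indices so that $m_{ab}+m_{cd}$ is the largest of the three sums of
opposite entries, and put
\begin{equation}\label{eq:e}
\begin{aligned}
 e_a&=m_{cd}-m_{ac}-m_{ad},&\qquad e_b&=m_{cd}-m_{bc}-m_{bd},\\
 e_c&=m_{ab}-m_{ac}-m_{bc},& e_d&=m_{ab}-m_{ad}-m_{bd}.
\end{aligned}
\end{equation}
Suppose $e_a<0$. If $a$ were between $b$ and $c$, then
$m_{bc}+m_{ad}>m_{ab}+m_{cd}$, which is impossible. Similarly $a$ is not
between $b$ and $d$. So $a$ would be free with non-zero row. Hence all four
numbers \eqref{eq:e} are non-negative, and Lemma~\ref{lem:tri}(1) describes
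all the vertex links. We may still exchange $a$ with $b$, $c$ with $d$, or
the two pairs.

Write $\varepsilon_{xy}=m_{xy}\bmod2$. The angles of the facet $P_a$ at the
vertices $acd$, $abc$, $abd$ have the integer parts $e_a$,
$\varepsilon_{ac}$, $\varepsilon_{ad}$, and similarly for the other facets.

The geodesics of length $\pi/2$ orthogonal to the edge $P_{cd}$, at the
angle $t\pi/2$ from $P_c$, have a common endpoint $\gamma(t)$ in
$\{x_a=x_b=0\}$. Apply \eqref{eq:polar} at the two ends of this edge. For
$y\in\{a,b\}$ and integers $s\ge0$ in the range, we get
\begin{equation}\label{eq:gamma}
 \gamma(2m_{yc}-4s)\in P_{yc},\qquad
 \gamma(2m_{yc}+2e_y+1+4s)\in P_{yd}.
\end{equation}
On the interval $[2m_{yc},2m_{yc}+2e_y+1]$, the curve $\gamma$ is the polar
arc of the vertex $ycd$ in the triangle $P_y$.

\step1
Suppose $m_{ad}=m_{bc}=0$. We may assume $m_{ac}\ge m_{bd}$, and we have
\[
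   m_{ac}-m_{bd}=e_b-e_a=e_d-e_c .
\]
If $m_{ac}=0$, all indices are free and $m=0$. Otherwise let $t=2$ if
$m_{ac}$ is odd, and $t=4$ if it is even. Then $\gamma(t)\in P_{ac}$. If
$t\le2e_b+1$, this point also lies in $P_b$, so it is the vertex $abc$. But
then $e_b\ge1$, and Lemma~\ref{lem:tri}(1) applies to $P_b$. Its polar arc
starts at $abc$, runs along $P_{ab}$, crosses at most one hemisphere
attached on the side $d$, and never returns to $abc$. Thus $2e_b+1<t$, and
symmetrically $2e_d+1<t$.

If $m_{ac}$ is odd, all the numbers \eqref{eq:e} vanish and $m$ is plain.
If $m_{ac}=M$ is even, they are all $0$ or $1$. Then $m$ is plain, (T1) or
(T2) when $m_{bd}=M$, and is (T3) otherwise.

\step2
In the remaining case we may assume $m_{ac},m_{bc}\ge1$. We claim that
$m_{yc}=1$ and $e_y=0$ for some $y\in\{a,b\}$.

Suppose not. Then $m_{cd}\ge2$. Let $V$ be the $c$-piece which occupies the
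angles between $\pi$ and $2\pi$ from $P_c$ along the edge $P_{cd}$. We
follow $V$ around $\partial P$, for $y=a$ and for $y=b$.

In the triangle $L_{ycd}$, two non-trivial reductions at $c$ are possible,
and $V$ appears as the second lune. If $m_{yc}\ge2$, this lune touches the
boundary only at the vertices $cd$ and $yc$. If $m_{yc}=1$, it also touches
a half circle of the side $y$. So $V$ continues along the edge $P_{yc}$ to
the vertex $abc$. In $L_{abc}$ it appears as the part $\{x_c<0\}$ of the
first two hemispheres on the side $y$, or of the only one if $m_{yc}=1$.
This part touches the boundary only at the vertex $yc$ and, if $m_{yc}=1$,
along a half circle of the side $y$. Finally, if $m_{yc}=1$, then
$e_y\ge1$. So the $c$-piece of $P_y$ adjacent to $P_{yc}$ is a hemisphere
which touches $\partial P_y$ only along that edge, by
Lemma~\ref{lem:tri}(2).

These parts form a whole component of $V\cap N^\circ$, hence all of it by
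Lemma~\ref{lem:conn}. So $V$ does not meet $P_d$, and $d\notin T$ in the
description \eqref{eq:Y} of $V$. Therefore $Y$ has just one point over each
of $\pm\nu_d$. However, the vertex $abc$ lies over $\pm\nu_d$, and $V$
appears twice in its link. Thus two different geodesics of length $\pi/2$
join the centre of $V$ to this vertex, a contradiction.

\step3
We may now assume $m_{ac}\ge1$, $m_{bc}=1$ and $e_b=0$. Let $\ell_{xy}$ be
the size of the edge $P_{xy}$.

The point $\gamma(1)$ is the centre of the $c$-piece adjacent to $P_c$. By
the shape of $L_{abc}$, it lies on $P_{ab}$ at distance $\pi/2$ from the
vertex $abc$. If $\ell_{ab}\ge1$, it is an interior point of that edge, so
$\gamma([0,2])\subset P_{ab}$. Since $\gamma(0)$ and $\gamma(2)$ lie in
$P_c$, both would be the vertex $abc$. But their images under $f$ are
antipodal. Hence $\ell_{ab}=0$.

We compute three edges from each of their two facets:
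\begin{align*}
 \ell_{ab}&=\lambda(0;1,\varepsilon_{bd})
           =\lambda(e_a;\varepsilon_{ac},\varepsilon_{ad}),\\
 \ell_{bd}&=\lambda(1;0,\varepsilon_{bd})
           =\lambda(\varepsilon_{ad};e_d,\varepsilon_{bd}),\\
 \ell_{cd}&=\lambda(e_d;\varepsilon_{ad},\varepsilon_{bd})
           =\lambda(e_c;\varepsilon_{ac},1).
\end{align*}
The first line gives $\varepsilon_{bd}=0$. The second then gives
$\varepsilon_{ad}=1$ and $e_d=0$, and the third gives $\ell_{cd}=0$. So
$m_{ab}$ and $m_{cd}$ are odd, and $e_a\equiv e_c\equiv m_{ac}\pmod2$.

If $m_{ac}$ is odd, then $e_a=1$, and $P_a$ is the complement of an octant.
Its polar arcs run through its interior, so $\gamma(2m_{ac}+1)$ is an
interior point of $P_a$. But this point lies in $P_{bd}$ by
\eqref{eq:gamma}, which is absurd. Hence $m_{ac}$ is even and $e_a=e_c=0$.
By \eqref{eq:e}, $m_{ad}=1$ and $m_{bd}=m_{ac}$. This is (T4).
\end{proof}

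\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
We may work with rectangular simplices.

We prove (1) by induction on $n$, starting from Fact~\ref{fact:UY}. Let
$n\ge3$, and let $P$, $P'$ have the same matrix. By \eqref{eq:facet} and
induction, their corresponding proper faces and links are isometric. An
isometry of simplices is unique, since it is determined by its action on
the link of a vertex. So these isometries are compatible. They define an
isometry $g:N\to N'$ between neighborhoods of the boundaries, with
$f'\circ g=f$.

Fix $i$. By Lemma~\ref{lem:conn}, $g$ induces a bijection $U\mapsto U'$ of
$i$-pieces. If the centre $q$ of $U$ is on $\partial P$, then $g(q)$ is the
centre of $U'$. The germ of $g$ at $q$ extends to an isometry $g_U$ of the
cones, which agrees with $g$ on the connected set $U\cap N^\circ$.
Otherwise $U$ and $U'$ miss the boundaries and develop isometrically onto
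the same hemisphere, and we put $g_U=(f'|_{U'})^{-1}\circ f$.

Let $W$ be a wall between the pieces $U$ and $V$. The maps $g_U$ and $g_V$
extend continuously to $W$. They send it into the interior of $P'$, because
they match the parts lying in $N$ and in $N'$. Thus we have two lifts of
$f|_W$ through the local homeomorphism $f'$. They agree on $W\cap N^\circ$,
hence on $W$. So $g$ extends to $P$, and likewise $g^{-1}$ extends to $P'$.
This proves (1).

\medskip

Assertion (2) follows from Lemma~\ref{lem:list}, applied to links. The path
$(1,1;1,0;0,0)$ is reduced, and is neither plain nor twisted. So
Corollary~\ref{cor} follows from (1), (2) and the construction (a).

\medskip

Next we show, for any $n$, that {\it $m$ is realizable if its reduction $m'$
at a free index $i$ is realizable}. Let $P'$ realize $m'$, and put
$Z=\{j\neq i:m_{ij}=0\}$ and $R=\{l:m_{il}>0\}$. Since $i$ is free,
\[
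  m_{jl}\le m'_{il},\qquad m_{ll'}\le m'_{il}+m'_{il'}+1
  \qquad(j\in Z,\ l,l'\in R).
\]
By \eqref{eq:facet}, the matrix of $P'_i$ is the direct sum of $m|_Z$ and a
matrix on $R$ with entries $0,1$. By (1) and Corollary~\ref{cor}, we have
$P'_i=L_Z*F$ with $F$ embedded. Thus (c) realizes $m$.

For (3), by Lemma~\ref{lem:tri} it remains to realize the reduced quartets.
The plain ones come from a segment by applying (b) twice. The quartets
\[
 (1,0;0,0;0,0),\quad(1,1;0,0;0,0),\quad(0,1;0,0;1,0),\quad(1,1;0,0;1,1)
\]
are cographs. Graft their embedded simplices $M/2$ times along a disc
bounded by the edges $ab$, $ac$, $cd$, $bd$. This gives (T1), (T2),
$(M,M+1;M,M;1,0)$ and (T4). In the third matrix $d$ is free, and
Lemma~\ref{lem:remove} gives (T3).

Finally, we prove (4) by induction on $|I|+\sum m_{ij}$. By
Lemma~\ref{lem:app}, $m$ has twins or a free index with non-zero row.
Deleting a twin keeps all quartets plain. So does a reduction, which does
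not change their reduced forms. The smaller matrix is therefore realizable,
and so is $m$, by (b) or by the assertion above.
\end{proof}

\section{Metrics without symmetry.}\label{sec:non}

We regard $S^3$ as the double of a tetrahedron, and consider metrics of
curvature $1$ with cone angles $2B_{ij}$ along its six edges. The two halves
are no longer required to be mirror images.

\begin{Prop}
Such a metric exists whenever $G$ is positive definite and $m$ satisfies
the triangle inequalities. It is not unique in general.
\end{Prop}
\begin{proof}
Among the four triples of indices, $0$, $2$ or $4$ have odd perimeter
$m_{ij}+m_{jl}+m_{li}$. Accordingly, let $h$ be the empty graph, the edge
common to the two odd triples, or the complete graph. Then $m-h$ has even
perimeters and satisfies the triangle inequalities.

A {\it cut\/} is the matrix with entries $1$ between the two parts of a
partition of $I$, and $0$ elsewhere. The three sums of opposite entries of
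$m-h$ have the same parity. We make them equal by subtracting non-negative
integral multiples of two cuts of type $2+2$, namely those which contribute
to the largest sum, say $ab|cd$. The remainder has the form $t_i+t_j$. Here
$2t_a$ is the value of $-e_a$ in \eqref{eq:e} for $m-h$, and similarly for
the other indices. So the $t_i$ are non-negative integers. Thus $m-h$ is a
sum of cuts, in which at most two different cuts of type $2+2$ occur.

The angles $B_{ij}-\pi(m-h)_{ij}$ have the Gram matrix $G$, up to the signs
of the normals. By Corollary~\ref{cor} they belong to an embedded
tetrahedron. Each cut is a cycle of three or four edges. In the double,
span the four triangles and one quadrilateral by discs with disjoint
interiors in one half, and span the other quadrilateral in the other half.
Grafting along these discs gives the cone angles $2B_{ij}$.

Let $G$ be the identity and $m=(1,1;1,1;0,0)$. The metric just constructed
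consists of $2+16=18$ orthants. The simplex with the same angles is the
complement of the join of two arcs of length $3\pi/2$, so its double
consists of $2(16-9)=14$ orthants. The two volumes differ.
\end{proof}

In particular, $m=(2,2;1,1;1,1)$ belongs to a metric on $S^3$, but not to
an irreducible simplex.

\appendix
\section{}\label{app}

This appendix proves the lemma used for Theorem~\ref{thm:main}(4). The
inequalities in (O1) below are modelled on Hirai's condition \cite{H} for
distances between subtrees of a tree.

\begin{Lemma}\label{lem:app}
If $|I|\ge2$ and all quartets of $m$ are plain, then $m$ has twins or a
free index with non-zero row.
\end{Lemma}
\begin{proof}
For four indices $(a,b\,|\,c,d)$ we use \eqref{eq:e}, and put
\[
 \sigma=m_{ab}+m_{cd}-m_{ac}-m_{bd},\qquad
 \tau=m_{ab}+m_{cd}-m_{ad}-m_{bc},
\]
\[
 w_y=2m_{ab}+e_y\quad(y=a,b),\qquad w_y=2m_{cd}+e_y\quad(y=c,d).
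\]
Then $w_b=\sigma+\tau-e_a$ and $w_d=\sigma+\tau-e_c$. We call
$(a,b\,|\,c,d)$ {\it obstructed\/} if
\begin{itemize}
\item[(O1)] $m_{ab},m_{cd},\sigma,\tau\ge1$ and all $w_y\ge2$, and
\item[(O2)] none of the following holds: (i) $\sigma=\tau=1$;
(ii) $\sigma=\tau=2$ and the $e_y$ are odd; (iii) $a,b$ or $c,d$ are twins
in the quartet; (iv) $m_{ac}=m_{ad}=m_{bc}=m_{bd}=0$.
\end{itemize}
When $\sigma=\tau=2$, the four $e_y$ have the same parity.

\step1
We show that a reduction of an obstructed quartet is obstructed. By
symmetry, let the reduction be at $a$, and denote the new values by primes.

If $m_{ac},m_{ad}>0$, then $e_a\le-1$. Hence $m_{ab}\ge2$ and $w_b\ge4$.
These drop by $1$ and $2$, while the other quantities in (O1) and the
parities of the $e_y$ are unchanged. If $a,b$ became twins, then
$\sigma=\tau=1+e'_a\le2$, giving (i) or (ii). If (iv) became true, then
$m_{cd}=e'_a\le1$, and $c,d$ were twins. Whether $c,d$ are twins is not
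affected.

If $m_{ac}=0<m_{ad}$, then $e_a\le-1$, $\tau=e_a+e_c$ and $w_d=\sigma+e_a$.
Hence
\[
 m_{ab}\ge e_c\ge2,\quad\sigma\ge3,\quad w_a\ge3,\quad w_b\ge5,\quad w_c\ge4.
\]
The reduction lowers $m_{ab},\sigma,w_a,w_c$ by $1$ and $w_b$ by $2$, and
fixes $\tau,w_d$. So (O1) persists. We have $\sigma'\ge2$, with equality
only if $e'_a=0$, which excludes (i) and (ii). Twins $a,b$ would give
$\sigma'=1+e'_a\le1$. The rest of (O2) follows from
$m'_{ad}\ge m_{cd}>m'_{ac}$. The case $m_{ad}=0<m_{ac}$ is symmetric.

If $m_{ac}=m_{ad}=0$, then $m_{bc},m_{bd}<m_{ab}$. By (O2), $m_{ab}\ge2$ and
\[
  w_b=m_{cd}+(m_{ab}-m_{bc})+(m_{ab}-m_{bd})\ge4 .
\]
Also $\sigma,\tau\ge2$, $w_a\ge5$ and $w_c,w_d\ge3$. So (O1) persists. After
the reduction, (i) or (ii) would force $m_{bc}=m_{bd}$ and $m_{cd}=1$, and
twins $a,b$ would force (iv). But (iv) and the relation between $c$ and $d$
are not affected. So (O2) persists.

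In $(k,k;k,k;0,0)$ the largest sum of opposite entries occurs twice, so it
is not obstructed in any order. Hence $m$ has no obstructed quartet.

\step2
A path on four vertices is not plain. By Fact~\ref{fact:co}, every
principal submatrix of order at least $2$ with entries $0,1$ has twins. So
we may assume that $D=\max m_{ij}\ge2$. Fix $b$ whose row contains $D$, and
put
\[
  \delta_y=D-m_{by},\qquad A=\{y:\delta_y=0\}.
\]
If $a\in A$ is between $c,d\ne b$, then $w_a\ge4$ and
\begin{gather*}
 \sigma=e_a+m_{ad}+\delta_d,\qquad\tau=e_a+m_{ac}+\delta_c,\qquad
 w_b=m_{cd}+\delta_c+\delta_d,\\
 w_c=m_{cd}+e_a+m_{ad}+\delta_c,\qquad w_d=m_{cd}+e_a+m_{ac}+\delta_d .
\end{gather*}

Let $a,c\in A$ satisfy $m_{ac}=0$, and suppose $m_{cd}>m_{ad}$. Then
$\tau=e_a\ge1$ and $\sigma=w_b=m_{cd}+\delta_d$. This quartet is obstructed
unless $m_{cd}=1$ and $d\in A$, in which case $m_{ad}=0$.

Join two elements of $A$ when their entry is $0$, and let $K$ be a
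component of this graph. By the last paragraph, each index outside $K$ has
the same entry with all elements of $K$. Also, along a path in $K$, the
entry with a fixed index can only change between $0$ and $1$. So all
entries within $K$ are at most $1$. If $|K|\ge2$, twins in $K$ are twins in
$I$, and we are done. Hence we may assume that
\begin{equation}\label{eq:pos}
  \text{distinct elements of $A$ have positive entries.}
\end{equation}

\step3
We claim:
\begin{equation}\label{eq:btw}
 \text{if $a\in A$ is between $c,d$ and $m_{ad}\ge1$, then $d\in A$ and
 $m_{ad}=1$.}
\end{equation}
Indeed, by \eqref{eq:pos} we have $b\ne c,d$ and $m_{ac}+\delta_c\ge1$. If
$m_{ad}+\delta_d\ge2$, the formulas of Step 2 give (O1). Then
$\sigma\ge e_a+2$ excludes (i) and (ii), while $D\ge2$, $m_{ad}\ge1$ and
$e_a\ge0$ exclude (iii) and (iv). This contradiction proves the claim.

Choose $a\in A$ with the largest row sum, and suppose that it is not free.
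By \eqref{eq:btw}, $a$ is between some $j$ and some $l\in A$ with
$m_{al}=1$. So $m_{lj}>m_{aj}$. By the choice of $a$, there is
$y\ne a,l$ with $m_{ay}>m_{ly}$. If $a$ were between $j$ and $y$, then
\eqref{eq:btw} would give $y\in A$ and $m_{ly}=0$, contrary to
\eqref{eq:pos}. Likewise $l$ is not between $j$ and $y$. Thus
\[
  m_{jy}<m_{aj}+m_{ay},\qquad m_{jy}<m_{lj}+m_{ly}.
\]
For $(a,y\,|\,l,j)$ we now have $e_a,e_l\ge0$, $\tau=e_a+e_l+2$,
$\sigma\ge1$, $w_a,w_l\ge2$ and $w_y,w_j\ge3$. The value of $\tau$ excludes
(i) and (ii), and $m_{al}=1$ together with $e_a,e_l\ge0$ excludes (iii) and
(iv). So this quartet is obstructed, a contradiction. Hence $a$ is free.
\end{proof}

\end{document}
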